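\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\G{\widetilde{G}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exponents and the genericity of Eisenstein series on covers of $GL_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(g,s)$ be an Eisenstein series on an $r$-fold cover of $GL_{n_1+n_2}$, induced from cuspidal data on covers of $GL_{n_1}$ and $GL_{n_2}$. Friedberg and Ginzburg proved that its values and its residues at a point generate representations that are zero or generic, with the possible exception of residues at $s=\frac{n\pm1}{2n}$ when $n_1=n_2=n$. We give a short proof. Fourier series on $(F\backslash\A)^b$ show that a nonzero non-generic automorphic form has exponents $\lambda$ and $\mu$, along maximal parabolic subgroups of some types $(a,b)$ and $(b,a)$, such that $\lambda+\mu=1-\frac1a$. We compare this with the exponents $s$ and $1-s$ of $E(g,s)$. The argument also removes the exception for residues at $s=\frac{n-1}{2n}$.
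\end{abstract}

\maketitle

\section{Introduction}\label{intro}

On a linear group, the Whittaker coefficient of an Eisenstein series with generic cuspidal data is an Euler product, and its vanishing is governed by $L$-functions (Shahidi \cite{Sh}). On the covers of $GL_m$ studied by Kazhdan and Patterson \cite{K-P}, Whittaker models are in general not unique, and one obtains instead a Dirichlet series with no Euler product (Brubaker-Friedberg \cite{B-F}). Friedberg and Ginzburg \cite{F-G} were nevertheless able to prove genericity for the values and residues of the series induced from cuspidal data on $GL_{n_1}\times GL_{n_2}$. Their only exceptions are residues at $s=\frac{n\pm1}{2n}$ when $n_1=n_2=n$.

Their proof has three parts. They first show that a non-generic value or residue is attached to the unipotent orbit $(n_1n_2)$. For $n_1\ne n_2$ they then unfold a Fourier coefficient of the series in two ways, related by root exchange, and compare the action of the center of the Levi subgroup. For $n_1=n_2$ they use a different argument. It involves the coefficient attached to $(n^2)$, its invariance under a diagonally embedded $GL_2$, the splitting of the cover over that group, and a second sequence of root exchanges. The method of this last argument is also used, on the linear group, by Ginzburg and Soudry \cite{G-S}.

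The purpose of this note is to replace all three parts by one statement, Proposition~\ref{prop}, in which neither Eisenstein series nor cuspidality appear. It expresses a Whittaker coefficient of a constant term of any non-generic function through the opposite constant term, and the Jacobian in this identity gives a relation $\lambda+\mu=1-\frac1a$ between exponents. The exponents of an Eisenstein series are $s$ and $1-s$, whose sum is $1$. This settles the case $n_1\neq n_2$ (Theorem~\ref{th1}), and for $n_1=n_2=n$ it forces $\lambda=\mu=\frac{n-1}{2n}$, which leads to Theorem~\ref{th2}. We use no unipotent orbits, and the degree of the cover plays no role. From the theory of Eisenstein series we quote only the meromorphic continuation and the formula for the constant term. The two theorems contain Theorems 1 and 2 of \cite{F-G}, and show in addition that nonzero residues at $\frac{n-1}{2n}$ are generic.

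The tools are not new. Expansion along one row at a time goes back to Piatetski-Shapiro \cite{PS} and Shalika \cite{Sha}. Lemma~\ref{exchange}, which we prove in full, is a case of the root exchange of Ginzburg, Rallis and Soudry \cite[Lemma 7.1]{G-R-S}, and the same exchanges occur in the proof of \cite[Proposition 1.4]{G-S}. Choosing a last nonzero row coefficient, and drawing a contradiction from the Jacobian of an exchange, are ideas from the proofs of Proposition 1 and Theorem 1 of \cite{F-G}. Our observation is that they can be applied to an arbitrary function, with no unfolding, and that the resulting identity handles equal and unequal blocks alike. The identity may be viewed as a global relation between the highest left and right derivatives of Bernstein and Zelevinsky \cite{B-Z}. See Chan-Savin \cite{C-S} for the two local derivatives, and Zhang \cite{Z} for global derivatives.

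\section{Notation and Preliminaries}\label{notation}

Fix $r\ge1$, a number field $F$ containing the group $\mu_r$ of all $r$-th roots of unity, and a nontrivial character $\psi$ of $F\backslash\A$. Let $\G$ be an $r$-fold cover of $GL_m(\A)$. We need only that it is a topological central extension by $\mu_r$, with a given splitting over $GL_m(F)$. For each unipotent $F$-subgroup $V$, the group $V(\A)$ lifts uniquely to $\G$. These lifts are compatible with inclusions, with conjugation and with the splitting over $GL_m(F)$ \cite[Appendix I]{M-W}. We give $[V]=V(F)\backslash V(\A)$ measure one, and write $\varphi^V(g)=\int_{[V]}\varphi(vg)\,dv$. A function on $\G$ is \emph{smooth} if it is $C^\infty$ at the infinite places and right invariant under a compact open subgroup at the finite places.

For $1\le a\le m$, let $N_a$ be the group of upper triangular unipotent matrices of $GL_a$, placed in the upper left corner of $GL_m$. Put
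$$\psi_a(u)=\psi(u_{1,2}+\cdots+u_{a-1,a}),\qquad W_ah(g)=\int_{[N_a]}h(ug)\,\psi_a(u)^{-1}\,du.$$
A smooth function $\varphi$ on $GL_m(F)\backslash\G$ is \emph{generic} if $W_m\varphi$ is not identically zero. An automorphic representation is generic if it contains such a function.

For $m=a+b$ with $a,b\ge1$, let $P_{a,b}$ be the standard parabolic subgroup of type $(a,b)$. Its unipotent radical is $U_{a,b}$, and its modular character is $\delta_{a,b}(\diag(g_1,g_2))=|\det g_1|^b|\det g_2|^{-a}$. Let $Z_{a,b}$ be the group of matrices $\diag(t_1I_a,t_2I_b)$ with $t_1,t_2\in\R_{>0}$, embedded diagonally at the infinite places. It is isomorphic to $\R^2$, so it too lifts uniquely to $\G$.

Write $T_zh(g)=h(zg)$. We say that $h$ has an \emph{$(a,b)$-expansion} if it is a finite sum $\sum_{\lambda\in\C} h_\lambda$ where, for some $d$,
$$(T_z-\delta_{a,b}(z)^\lambda)^d\,h_\lambda=0\qquad\text{for all } z\in Z_{a,b}.$$
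The map $\lambda\mapsto\delta_{a,b}(z)^\lambda$ is injective on any given finite set for a suitable $z$, so the $h_\lambda$ are determined by $h$. The $\lambda$ with $h_\lambda\neq0$ are the \emph{exponents} of $h$. Since $W_a$ commutes with $T_z$, we have $(W_ah)_\lambda=W_a(h_\lambda)$.

Now let $m=n_1+n_2$ and $P=P_{n_1,n_2}$. Two genuine cuspidal representations of the covers of $GL_{n_1}(\A)$ and $GL_{n_2}(\A)$ give rise to a space $\tau$ of cusp forms on the cover of the Levi subgroup of $P$. See \cite[Section 2]{F-G} for the available constructions; any of them may be used here. After twisting by a power of $|\det|$ and translating $s$, we may suppose that $Z_{n_1,n_2}$ acts trivially on $\tau$. A \emph{section} $f$ is a holomorphic family of $K$-finite vectors $f_s$ in the unnormalized induction of $\tau\,\delta_{n_1,n_2}^s$, regarded as complex-valued functions on $\G$. This is the parameter $s$ of \cite{F-G}. For $\Re(s)$ large put
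$$E(g,s,f)=\sum_{\gamma\in P(F)\backslash GL_m(F)}f_s(\gamma g),$$
and let $f_s^*$ be the image of $f_s$ under the standard intertwining operator.

We use the following facts from M\oe glin-Waldspurger \cite[II.1.6, II.1.7, IV.1.8, IV.1.9]{M-W}, where covers are included. Both $E(g,s,f)$ and $f^*_s$ continue meromorphically in $s$. The Laurent coefficients of $E$ are automorphic forms, and their constant terms are the Laurent coefficients of
\begin{equation}\label{const}
E^{U_{a,b}}(g,s,f)=\mathbf 1_{a=n_1}\,f_s(g)+\mathbf 1_{a=n_2}\,f^*_s(g).
\end{equation}
The functions $f_s$ and $f_s^*$ are cuspidal along the Levi subgroups of $P_{n_1,n_2}$ and $P_{n_2,n_1}$ respectively, and
$$T_zf_s=\delta_{n_1,n_2}(z)^sf_s\quad(z\in Z_{n_1,n_2}),\qquad T_zf^*_s=\delta_{n_2,n_1}(z)^{1-s}f^*_s\quad(z\in Z_{n_2,n_1}).$$
Expanding these equations at $s_0$, we see that a nonzero Laurent coefficient of $f_s$ has the single exponent $s_0$, and one of $f_s^*$ has the single exponent $1-s_0$.

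A \emph{residue} at $s_0$ is a function $\mathrm{Res}_{s=s_0}E(\cdot,s,f)$; the pole may have any order. A \emph{value} at $s_0$ is a function $E(\cdot,s_0,f)$, where $E(\cdot,s,f)$ is holomorphic at $s_0$ and $f_{s_0}\neq0$. The last condition holds for every nonzero standard section, and serves only to keep residues from being counted as values. The representation generated by the values, or by the residues, is formed by letting $f$ vary.

For the rest of this section $\varphi$ is any smooth function on $GL_m(F)\backslash\G$. Let $1\le a\le m$ and $b=m-a$, and let $e_{i,j}$ be the matrix units. For $1\le k\le a$ define the row and column groups
$$X_k=\Big\{I_m+\sum_{j>a}x_je_{k,j}\Big\},\qquad Y_k=\Big\{I_m+\sum_{j>a}y_je_{j,k}\Big\}.$$
Divide the indices $1,\dots,m$ into the ordered blocks
$$\{1\},\ \dots,\ \{k-1\},\ \{k,a+1,\dots,m\},\ \{k+1\},\ \dots,\ \{a\},$$
and let $R_{a,k}$ be the group of matrices $I_m+\sum u_{i,j}e_{i,j}$, where $i$ lies in an earlier block than $j$. It is generated by $N_a$, the $X_i$ with $i<k$, and the $Y_i$ with $i>k$. For $i<a$ the indices $i$ and $i+1$ lie in adjacent blocks, so $\psi_a$ is a character of $R_{a,k}(\A)$. Put
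$$\varphi_{a,k}(g)=\int_{[R_{a,k}]}\varphi(ug)\,\psi_a(u)^{-1}\,du.$$
Thus $\varphi_{1,1}=\varphi$ and $\varphi_{m,m}=W_m\varphi$.

\begin{lemma}\label{exchange}
For $1\le k<a$ we have, with absolute convergence,
$$\varphi_{a,k+1}(g)=\int_{X_k(\A)}\varphi_{a,k}(xg)\,dx,\qquad \varphi_{a,k}(g)=\int_{Y_{k+1}(\A)}\varphi_{a,k+1}(yg)\,dy.$$
\end{lemma}

\begin{proof}
Let $C=R_{a,k}\cap R_{a,k+1}$ and $h(g)=\int_{[C]}\varphi(cg)\psi_a(c)^{-1}dc$. Since $R_{a,k}=C\rtimes Y_{k+1}$ and $R_{a,k+1}=C\rtimes X_k$, the function $h$ is left invariant under $Y_{k+1}(F)$ and $X_k(F)$, and
$$\varphi_{a,k}(g)=\int_{[Y_{k+1}]}h(yg)\,dy,\qquad \varphi_{a,k+1}(g)=\int_{[X_k]}h(xg)\,dx.$$
For $x\in X_k(\A)$ and $y\in Y_{k+1}(\A)$ we have $xy=(I_m+(x\cdot y)e_{k,k+1})\,yx$, where $x\cdot y=\sum x_jy_j$. Hence $h(y\xi g)=\psi(-\xi\cdot y)h(yg)$ for $\xi\in X_k(F)$. The numbers $\varphi_{a,k}(\xi g)$ are therefore the Fourier coefficients of $y\mapsto h(yg)$, and
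$$h(g)=\sum_{\xi\in X_k(F)}\varphi_{a,k}(\xi g).$$
As $h$ is smooth, the series of absolute values converges locally uniformly in $g$. Replacing $g$ by $xg$ and integrating over $[X_k]$ gives the first formula. The second follows in the same way, with the roles of $X_k$ and $Y_{k+1}$ reversed.
\end{proof}

\begin{proposition}\label{prop}
Suppose that $\varphi$ is nonzero and not generic. Then there are $a,b\geq1$ with $a+b=m$ and the following properties, where $U=U_{a,b}$ and $\bar U$ is its transpose.
\begin{enumerate}
\item[(i)] The function $W_a\varphi^U$ is nonzero, and
\begin{equation}\label{identity}
W_a\varphi^U(g)=\int_{X(\A)}W_a\varphi^{\bar U}(xg)\,dx.
\end{equation}
Here $X=X_1\cdots X_{a-1}$, and the integral is iterated, with $X_1$ innermost.
\item[(ii)] Assume that $\varphi^{U_{a,b}}$ has an $(a,b)$-expansion and $\varphi^{U_{b,a}}$ has a $(b,a)$-expansion. Then for each exponent $\lambda$ of $W_a\varphi^{U_{a,b}}$ there is an exponent $\mu$ of $\varphi^{U_{b,a}}$ with
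\begin{equation}\label{relation}
\lambda+\mu=1-\frac1a.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ be the largest integer with $\varphi_{a,a}\ne0$. It exists because $\varphi\ne0$, and $a<m$ because $W_m\varphi=0$. Then $\varphi_{a+1,a+1}=0$, and Lemma~\ref{exchange} gives $\varphi_{a+1,1}=0$.

We have $N_aU=R_{a,a}\rtimes X_a$ and $N_a\bar U=R_{a,1}\rtimes Y_1$. Expand $\varphi_{a,a}$ along $[X_a]$ and $\varphi_{a,1}$ along $[Y_1]$. The terms indexed by $\xi\in F^b$ are the Fourier coefficients of $\varphi$ on $[N_aU]$ and on $[N_a\bar U]$ with respect to the characters
$$\psi_a(u)\,\psi\Big(\sum_{j>a}\xi_ju_{a,j}\Big)\qquad\text{and}\qquad\psi_a(u)\,\psi\Big(\sum_{j>a}\xi_ju_{j,1}\Big).$$
For $\xi=(1,0,\dots,0)$, the first coefficient is $\varphi_{a+1,a+1}$. The second is a left translate of $\varphi_{a+1,1}$, as one sees on conjugating by the cyclic permutation $1\mapsto2\mapsto\cdots\mapsto a+1\mapsto1$. So both vanish identically. The lower right $GL_b(F)$ is transitive on the nonzero $\xi$, so only the terms with $\xi=0$ survive:
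$$\varphi_{a,a}=W_a\varphi^U,\qquad\varphi_{a,1}=W_a\varphi^{\bar U}.$$
Lemma~\ref{exchange}, applied for $k=1,\dots,a-1$, now gives (i).

For (ii), let $z\in Z_{a,b}$ and $q=\delta_{a,b}(z)$. With $w=\left(\begin{smallmatrix}&I_b\\I_a&\end{smallmatrix}\right)$ we have
\begin{equation}\label{opposite}
\varphi^{\bar U}(g)=\varphi^{U_{b,a}}(wg),\qquad\delta_{b,a}(wzw^{-1})=q^{-1}.
\end{equation}
Hence $W_a\varphi^{\bar U}$ is annihilated by $\prod_\mu(T_z-q^{-\mu})^d$ for some $d$, where $\mu$ runs over the exponents of $\varphi^{U_{b,a}}$. Conjugation by $z$ multiplies the measure on each $X_k(\A)$ by $q^{1/a}$. So the operator $Jh(g)=\int_{X(\A)}h(xg)\,dx$ satisfies $T_zJh=q^{1-1/a}JT_zh$ whenever the iterated integral $Jh$ is everywhere defined. By \eqref{identity},
$$\prod_\mu\big(T_z-q^{1-1/a-\mu}\big)^d\;W_a\varphi^U=0.$$
Choose $z$ so that $c\mapsto q^c$ is injective on the finite set consisting of the exponents $\lambda$ of $W_a\varphi^U$ and the numbers $1-\frac1a-\mu$. Each $q^\lambda$ is then a root of the displayed polynomial, and \eqref{relation} follows.
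\end{proof}

Part (i) contains the theorem of Piatetski-Shapiro and Shalika that a nonzero smooth cuspidal function on a cover of $GL_m(\A)$ is generic.

\section{Main Theorems}

\subsection{The case $n_1\neq n_2$}
Here the two terms in \eqref{const} belong to different parabolic subgroups, and there are no exceptional points.

\begin{theorem}\label{th1}
Let $n_1\ne n_2$ and $s_0\in\C$. Every nonzero Laurent coefficient of $E(g,s,f)$ at $s_0$ is generic. In particular, the representation generated by the values at $s_0$, or by the residues at $s_0$, is generic if it is nonzero.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop} to a nonzero Laurent coefficient $\varphi$ that is not generic. Since $\varphi^{U_{a,b}}\ne0$, formula \eqref{const} gives $\{a,b\}=\{n_1,n_2\}$. It also shows that in \eqref{relation} one of $\lambda,\mu$ is $s_0$ and the other is $1-s_0$. Thus $1=1-\frac1a$, a contradiction.
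\end{proof}

\subsection{The case $n_1=n_2$}
The classical Eisenstein series for $SL_2(\mathbb Z)$, where $r=n_1=n_2=1$, shows what can be expected. Its residue at $s=1$ is a nonzero constant, so residues at one point must be excluded. Its value at $s=0$ is also a nonzero constant, so at one point a statement about values requires the section to vary.

\begin{theorem}\label{th2}
Let $n_1=n_2=n$ and $s_0\in\C$.
\begin{enumerate}
\item[(a)] If $s_0\ne\frac{n+1}{2n}$, every nonzero residue at $s_0$ is generic.
\item[(b)] If $s_0\ne\frac{n-1}{2n}$, every nonzero value at $s_0$ is generic.
\item[(c)] For every $s_0$, the representation generated by the values at $s_0$ is generic if it is nonzero.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $U=U_{n,n}$, and let $\varphi$ be a nonzero Laurent coefficient at $s_0$ that is not generic. We claim that
\begin{equation}\label{only}
\varphi^U\ \text{is nonzero, and its only exponent is}\ \frac{n-1}{2n}.
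\end{equation}
By \eqref{const}, Proposition~\ref{prop} holds with $a=n$ and $\lambda,\mu\in\{s_0,1-s_0\}$. As $\lambda+\mu\ne1$, we get $\lambda=\mu=\frac{n-1}{2n}$. So $W_n$ annihilates $(\varphi^U)_\nu$ for every $\nu\neq\frac{n-1}{2n}$. By \eqref{const}, for each $g$ the function $g_1\mapsto(\varphi^U)_\nu(g_1g)$ on the cover of the upper left $GL_n(\A)$ is cuspidal. It is not generic, so it is zero. This proves \eqref{only}.

If $\varphi$ is a residue, then $\varphi^U=\mathrm{Res}_{s=s_0}f^*_s$ has the exponent $1-s_0$. Hence $s_0=\frac{n+1}{2n}$, which proves (a).

If $\varphi$ is a value, then $\varphi^U=f_{s_0}+f^*_{s_0}$ with $f_{s_0}\ne0$. By \eqref{only} we have $s_0\ne\frac12$, so the two summands belong to different exponents. Hence $s_0=\frac{n-1}{2n}$ and $\varphi^U=f_{s_0}$, which proves (b).

It remains to prove (c) for $s_0=\frac{n-1}{2n}$. Suppose that some section $f$ gives a value at $s_0$, and that no value is generic. Then $E(\cdot,s,f')$ is holomorphic at $s_0$ for every section $f'$. Indeed, if it had a pole of order $d$, the values given by $f$ and by $f+(s-s_0)^df'$ would differ by the nonzero residue attached to $(s-s_0)^{d-1}f'$, which is generic by (a).

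So every section $f$ with $f_{s_0}\ne0$ gives a non-generic value $\varphi$. It is nonzero because $(\varphi^U)_{s_0}=f_{s_0}$, and so $\varphi^U=f_{s_0}$ as above. By \eqref{identity} and \eqref{opposite}, every such section satisfies
\begin{equation}\label{last}
W_nf_{s_0}(g)=\int_{X(\A)}\int_{[N_n]}f_{s_0}(wuxg)\,\psi_n(u)^{-1}\,du\,dx,
\end{equation}
and the left side is not identically zero. Fix $f$ and a point $g=g_0$ at which it is nonzero, and let $v$ be a finite place. The matrices in $GL_{2n}(F_v)$ whose lower right $n\times n$ block is invertible form an open, left $P(F_v)$-invariant set containing the identity. Choose a locally constant function $\beta$ on $P(F_v)\backslash GL_{2n}(F_v)$ that vanishes off this set and has $\beta(1)=1$. Replace $f_s(g)$ by the section $\beta((gg_0^{-1})_v)f_s(g)$.

The left side of \eqref{last} at $g_0$ is unchanged, because $N_n\subset P$. On the right side, the lower right block of $wux$ is the upper right block of $ux$, whose last row is zero. The integrand therefore vanishes. This contradiction proves (c).
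\end{proof}

\end{document}
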